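\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Adv}{\mathsf{Adv}}
\newcommand{\ts}{\tilde{s}}
\newcommand{\eps}{\varepsilon}

\title{Deciding generic group security for unboundedly many queries.\\
Application to structure-preserving signatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many signature schemes and interactive assumptions are justified by a proof in
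the generic bilinear group model. Such proofs can be found algorithmically when
the number of oracle queries is fixed. Without this restriction, the available
methods come with no completeness guarantee. We settle the corresponding
decision problem.

Our first result is a small attack theorem. Suppose that the oracle takes only
scalars as inputs, that these scalars do not occur in denominators, and that the
adversary has to output elements of the source groups. Then every symbolic
attack can be cut down to a number of queries that is polynomial in the size of
the game, for every $\exists^*\forall^*$ winning condition. Security against
unboundedly many queries is therefore decidable. For the usual games, given by
Laurent polynomials, insecurity is polynomial-time equivalent to Hilbert's
Nullstellensatz.

We then prove that dropping any one of the three hypotheses makes security
undecidable. In particular, the generic unforgeability of structure-preserving
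signatures is decidable for random messages and undecidable for chosen messages.
\end{abstract}

\section{Introduction}

In the generic group model \citep{Shoup97,Maurer05}, an adversary may compute
with group elements but cannot inspect their representation. Several of the most
efficient pairing-based schemes are proved secure in this model, and a new
hardness assumption is normally expected to come with a generic proof. These
proofs have two steps. The first one replaces the secret exponents by
indeterminates, and is always the same. The second one shows that no element
which the adversary can build satisfies the winning condition. It is a comparison
of coefficients, often a long one, and it is natural to ask for an algorithm. For
non-interactive assumptions with a fixed target, linear algebra is enough
\citep{BBG05}. When the adversary has an oracle, the number of unknown
coefficients grows with the number of queries, and security amounts to the
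unsatisfiability of infinitely many polynomial systems.

\paragraph{Bounding the number of queries}
Our first contribution is to show that, for a large class of games, one of these
systems is enough. We call a game \emph{scalar} if its oracle takes no group
element as input, if the scalar inputs do not occur in denominators, and if the
adversary outputs no element of the target group. The exponents may be arbitrary
rational functions of the secrets. The winning condition may be any Boolean
combination of polynomial equations, under an $\exists^*\forall^*$ prefix of
quantifiers that range over the queries. The class contains the LRSW assumption
\citep{LRSW99}, and the unforgeability of the signatures of \citet{CL04} and of
\citet{PS16}.

We prove that a scalar game which has a symbolic attack has one with at most
\[ e+n(d+k+N) \]
queries (Theorem~\ref{thm:small}). Here $e$ and $k$ are the numbers of
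existential and universal quantifiers, $n$ is the number of group elements to be
output, $d$ is the degree of the winning condition in these elements, and $N$ is
at most the number of monomials in the description of the oracle. Hence a scalar
game is either secure or broken with that many queries, and we can decide which
(Theorem~\ref{thm:decide}).

The difficulty is that each query brings new indeterminates, so that the
knowledge of the adversary has unbounded dimension, and that the winning
condition is not linear. We show that, after a few queries have been set aside,
the remaining ones make the output behave as a generic point of an affine
subspace, as far as equations of degree $d$ can tell. A few more queries are
enough to produce a point with the same behavior.

\paragraph{Limits of decidability}
Our second contribution is that each of the three hypotheses is needed. If any
one of them is dropped and the other two are kept, security becomes undecidable,
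already for linear, quantifier-free winning conditions
(Theorem~\ref{thm:undec}). The case of the target group may be the least
expected: the oracle takes only scalars and has polynomial exponents, and the
adversary just has to compute one prescribed element.

\paragraph{Application to structure-preserving signatures}
In a structure-preserving signature scheme \citep{AFGHO10}, the messages are
group elements. These schemes have been a main target of automated generic
analysis. We show that their unforgeability is decidable under random message
attacks (Corollary~\ref{cor:rma}), whereas no algorithm decides it under chosen
message attacks (Theorem~\ref{thm:cma}).

\paragraph{Related work}
\citet{BFFMSS14} initiated the algorithmic study of generic security. They
analyze interactive assumptions for a fixed number of queries, and they obtain
undecidability for families of non-interactive assumptions that are indexed by
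integer parameters. Their bounded analysis was used by \citet{BFFSST15} to
synthesize structure-preserving signatures. The closest work to ours is that of
\citet{ABS16}, who address an unbounded number of queries. They translate a game
into constraints with indexed sums and quantifiers, and give a solver that proves
many schemes secure by refuting these constraints. This solver is a sound proof
method, not a decision procedure. A similar approach was applied to
attribute-based encryption \citep{ABGW17}. For the particular syntax of pair
encodings, conditions on a single key are known to give security against many
keys \citep{AC17,ABGW17}. In the algebraic group model, \citet{BFL20} reduce
large families of assumptions, including interactive ones, to variants of the
discrete logarithm problem, provided that the assumption is not trivially broken.
As far as we know, neither a general bound on the number of queries nor the
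undecidability of a single interactive game was known.

Some of our ingredients are standard. Proposition~\ref{prop:sound} is the usual
passage from the generic to the symbolic model. The positive result uses finite
differences and a Carath\'eodory-style choice of a basis. The reduction of
Section~\ref{sec:inputs} combines three known devices: the encoding of
Diophantine equations by products of matrices (see e.g.\ \citealp{BHHKP08}),
linearly homomorphic tags \citep{AB09}, and the masking of an answer by a random
multiple of a quantity that should vanish \citep{AIR01}.

\paragraph{Outline of the paper}
Section~\ref{sec:syntax} describes what an adversary can compute, and
Section~\ref{sec:games} defines games and their security. The small attack
theorem and the decision procedure are proved in Section~\ref{sec:simplify}.
Section~\ref{sec:undec} contains the three undecidability results, and
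Section~\ref{sec:sps} deals with signatures. We list some remaining questions in
Section~\ref{sec:concl}.

\section{Group elements and adversary capabilities}\label{sec:syntax}

\subsection{Syntax}

We consider two \emph{source groups} $\G_1,\G_2$ and a \emph{target group}
$\G_T$, of prime order $p$, with a pairing $\G_1\times\G_2\to\G_T$. In type~I
there are isomorphisms in both directions between the source groups. In type~II
there is only one from $\G_2$ to $\G_1$, and in type~III there is none. We write
$[f]_\gamma$ for the element of $\G_\gamma$ with exponent $f$, and call
$\gamma\in\{1,2,T\}$ its \emph{sort}.

We use the following finite tuples of variables. The \emph{global secrets} $x$
are drawn once, and the \emph{local secrets} $r$ are drawn anew at each query.
The inputs of the oracle are scalars $m$ and exponents $M$ of group elements. The
outputs of the adversary are scalars $y$ and exponents $Z=(Z_1,\dots,Z_n)$ of
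group elements. The copies of $r,m,M$ that belong to the $i$-th query are written
$r_i,m_i,M_i$. The dot product of two tuples is written $u\cdot v$.

\subsection{Adversary capabilities}

A \emph{generic adversary} holds handles on group elements. In one step, it
forms a linear combination over $\F_p$ of elements of the same sort, applies the
pairing or an available isomorphism, or calls the oracle. It sees, for free,
which of its handles denote equal elements. It is probabilistic, it may depend on
$p$, and its local computations are free. Its \emph{cost} is its number of steps.

The symbolic counterpart of these capabilities, over a field $F$, is given in
Figure~\ref{fig:rules}. There, exponents are rational functions over $F$ in the
secrets, and $\Gamma$ is a set of elements. We say that $[f]_\gamma$ is
\emph{deducible} from $\Gamma$ if $\Gamma\vdash[f]_\gamma$ can be derived. Note
that a deducible element of a source group is a linear combination of elements
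of $\Gamma$.

\begin{figure}[t]
\[
\frac{}{\Gamma\vdash[f]_\gamma}\ \ ([f]_\gamma\in\Gamma)
\qquad\qquad
\frac{\Gamma\vdash[f]_\gamma\quad\Gamma\vdash[g]_\gamma}
     {\Gamma\vdash[\alpha f+\alpha' g]_\gamma}\ \ (\alpha,\alpha'\in F)
\]
\[
\frac{\Gamma\vdash[f]_1\quad\Gamma\vdash[g]_2}{\Gamma\vdash[fg]_T}
\qquad
\frac{\Gamma\vdash[f]_2}{\Gamma\vdash[f]_1}\ \ (\text{types I, II})
\qquad
\frac{\Gamma\vdash[f]_1}{\Gamma\vdash[f]_2}\ \ (\text{type I})
\]
\caption{Deduction rules over a field $F$.}\label{fig:rules}
\end{figure}

\section{Games and security}\label{sec:games}

\subsection{Games}

\begin{example}\label{ex:ps}
In the scheme of \citet{PS16}, the type is III and the public key is
$[x_1]_2,[x_2]_2$. The signature of a scalar $m$ is
$[r]_1,[r(x_1+mx_2)]_1$. A forger outputs a scalar $y$ and two elements
$[Z_1]_1,[Z_2]_1$, and wins if
\[ Z_1\neq0\ \wedge\ Z_2=(x_1+yx_2)Z_1\ \wedge\ \forall j\ \ y\neq m_j. \]
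\end{example}

\begin{definition}\label{def:game}
A \emph{game} is given by a type and the following data.
\begin{enumerate}
\item An \emph{initial list} of elements $[f/g]_\gamma$ with $f,g\in\ZZ[x]$,
which contains $[1]_1$ and $[1]_2$.
\item An \emph{oracle}: a source sort for each coordinate $M^{(a)}$ of $M$, and a
list of \emph{answers}
\[ \Big[\big(f_0+\textstyle\sum_a f_aM^{(a)}\big)/g\Big]_\gamma
   \qquad\text{with } f_0,f_a,g\in\ZZ[x,r,m]. \]
\item A sort for each of $Z_1,\dots,Z_n$, and a \emph{winning condition}
\[ \exists i_1\dots i_e\ \big(\varphi\wedge\forall j_1\dots j_k\ \psi\big). \]
The quantifiers range over the queries. The formulas $\varphi,\psi$ are Boolean
combinations of \emph{atoms} $P=0$, where $P$ is an integer polynomial in
$x,y,Z$ and in the variables $r_i,m_i,M_i$ of the indices $i$ in scope.
\end{enumerate}
Each denominator $g$, seen as a polynomial in the secrets, must have a
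coefficient that is a non-zero integer.
\end{definition}

We let $d\geq1$ be a bound on the total degree in $Z$ of the atoms. For
pairing-product equations, $d\le 2$. A field is \emph{admissible} if its
characteristic is $0$, or is larger than $d$ and divides none of the integers
just mentioned. In such a field, no choice of $m$ turns a denominator into the
zero polynomial. All fields below are admissible, which excludes finitely many
primes. All implicit constants depend only on the game.

Considering a single oracle is not a restriction. Several oracles can be merged
by adding a scalar input $m^{(0)}$, multiplying the answers of the $a$-th oracle
by $\prod_{a'\neq a}(m^{(0)}-a')$, and requiring in $\psi$ that $m^{(0)}$ is the
number of an oracle.

\subsection{Security and symbolic attacks}

When the game is played with a prime $p$, the secrets are uniform in $\F_p$, and
the adversary starts with handles on the initial list. It loses if a denominator
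vanishes. We write $\Adv(p,\kappa)$ for the best winning probability of a generic
adversary of cost at most $\kappa$.

\begin{definition}
A game is \emph{secure} if, for every $c>0$, we have
$\Adv(p,\log^cp)=O(\log^{-c}p)$ as $p$ tends to infinity over the primes.
\end{definition}

\begin{definition}
A \emph{run} over $F$ with $q$ queries is built as follows. The set $\Gamma_0$ is
the initial list. For $1\le i\le q$, the $i$-th query consists of scalars $m_i$
in $F$ and of elements $M_i$ deducible from $\Gamma_{i-1}$. The set $\Gamma_i$ is
obtained by adding the answers to this query, in which $r$ is replaced by a tuple
$r_i$ of new indeterminates. The output consists of scalars $y$ in $F$ and of
elements $S=(S_1,\dots,S_n)$ deducible from $\Gamma_q$. All elements must have
the prescribed sorts.

The run is an \emph{attack} if the winning condition holds for $Z=S$, the atoms
being read as identities in $F(x,r_1,\dots,r_q)$.
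\end{definition}

The next proposition is a variant of the master theorems of
\citet{BFFMSS14} and \citet{ABS16}. We include its proof since our syntax differs
from theirs.

\begin{proposition}\label{prop:sound}
For every game there is a constant $c$ such that the following holds for all
large primes $p$ and all $\kappa\geq1$.
\begin{enumerate}
\item If there is no attack over $\F_p$ with at most $\kappa$ queries, then
$\Adv(p,\kappa)\le c\kappa^c/p$.
\item If there is an attack over $\F_p$ with $q$ queries, then some adversary
with $q$ queries and cost $O((q+1)^2)$ wins with probability at least
$1-c(q+1)^c/p$.
\end{enumerate}
Hence a game is secure if and only if, for every $c'$, only finitely many primes
$p$ admit an attack over $\F_p$ with at most $\log^{c'}p$ queries.
\end{proposition}

\begin{proof}
Fix the coins of an adversary of cost $\kappa$. Execute it with indeterminates in
place of the secrets, two handles being equal when they hold the same rational
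function. This yields a run with at most $\kappa$ queries. Let $\Delta$ be the
product of the denominators of the initial list and of all answers. Since answers
are affine in $M$, an induction on the queries shows that every exponent is of
the form $A/\Delta$ in the source groups and $A/\Delta^2$ in the target group,
where $A$ and $\Delta$ have degree $O(\kappa)$.

There are $O(\kappa^2)$ differences of two handles and $O(\kappa^{e+k})$
instances of atoms. Multiplied by a fixed power of $\Delta$, each of them is a
polynomial of degree $O(\kappa)$. By the Schwartz--Zippel lemma
\citep{Schwartz80,Zippel79}, the probability that $\Delta$ or a non-zero one of
these polynomials vanishes at the actual secrets is
$O((\kappa^3+\kappa^{e+k+1})/p)$. Outside this event, the actual execution
follows the symbolic one, and the adversary wins exactly when the run is an
attack. This proves (1). For (2), an attack is carried out with $O((q+1)^2)$
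isomorphisms and pairings and $O(q+1)$ linear combinations, and the same estimate
applies.
\end{proof}

\section{Simplifying attacks}\label{sec:simplify}

\begin{definition}
A game is \emph{scalar} if
\begin{enumerate}
\item[(S1)] the oracle has no group inputs $M$;
\item[(S2)] the denominators do not contain the scalar inputs $m$;
\item[(S3)] the outputs $Z_1,\dots,Z_n$ belong to the source groups.
\end{enumerate}
It is a \emph{Laurent} game if, moreover, all denominators are monomials.
\end{definition}

In a scalar game, each answer can be expanded as $\sum_b a_b(m)\,\phi_b(x,r)$,
where $a_b\in\ZZ[m]$ and $\phi_b$ is a monomial in the secrets divided by one of
the denominators. We let $N$ be the number of distinct functions $\phi_b$ in all
answers. In a Laurent game, we count only those that do not contain $r$.

\begin{theorem}\label{thm:small}
If a scalar game has an attack over an admissible field $F$, then it has an
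attack over $F$ with at most
\[ q_0=e+n(d+k+N) \]
queries.
\end{theorem}

\begin{example}
In Example~\ref{ex:ps} we have $e=0$, $n=2$, $d=k=1$ and $N=0$. So it suffices to
examine four queries.

The term $N$ cannot be avoided. Let the oracle return
$[\sum_{a<N}m^ax_a]_1$, and let the adversary win if $Z_1=\sum_{a<N}y^ax_a$ and
$y\ne m_j$ for all $j$. By Vandermonde's determinant, over a large field the
shortest attack has exactly $N$ queries, while $q_0=N+2$.
\end{example}

The proof of Theorem~\ref{thm:small} occupies
Sections~\ref{sec:rule}--\ref{sec:proof}. Throughout, we fix an attack over $F$
with $q$ queries and output $(y,S)$. We also fix a set $I_0$ of at most $e$
queries that witness the existential quantifiers.

\subsection{The simplification rule}\label{sec:rule}

Let $K=F(x)$, and let $E\subseteq K(r)$ be the $F$-span of all the functions
$\phi_b$. By (S1)--(S3), each $S_l$ is a linear combination of initial elements
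and of answers, and the answers belong to $E$ up to the renaming of $r$. Grouping
the terms by query, we get
\begin{equation}\label{eq:split}
S=s_0+\sum_{i=1}^q s_i(r_i),\qquad s_0\in K^n,\quad s_i\in E^n .
\end{equation}
For $\lambda\in F^q$, we put $S^\lambda=s_0+\sum_i\lambda_is_i(r_i)$. The
coordinates of $S^\lambda$ are deducible with the right sorts, and they remain so
if we delete the queries $i$ with $\lambda_i=0$.

Choose $K$-linearly independent functions $\beta_0=1,\beta_1,\dots,\beta_h$ in
$K(r)$ whose $K$-span contains $E$. In a Laurent game, choose them to be Laurent
monomials in $r$. We can then write
\[ s_i=c_i+\ts_i,\qquad \ts_i=\sum_{a=1}^h\beta_a\,w_{i,a},
   \qquad c_i,w_{i,a}\in K^n. \]
The map $s_i\mapsto c_i$ is the restriction of an $F$-linear map on $E^n$. In a
Laurent game, this map erases the monomials that contain $r$. In both cases,
\begin{equation}\label{eq:dim}
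\dim_F\operatorname{span}_F(c_1,\dots,c_q)\le nN .
\end{equation}
Finally, let $W_i\subseteq K^n$ be the $K$-span of $w_{i,1},\dots,w_{i,h}$. This
is the space of directions in which the output moves when $r_i$ varies. Unless
stated otherwise, subspaces are $K$-subspaces of $K^n$.

\begin{definition}
A set $J$ of queries is \emph{$t$-spanning} for a subspace $U$ if
$W_j\subseteq U$ for all $j\in J$ and if, for every proper subspace
$U'\subsetneq U$, at least $t$ indices $j\in J$ satisfy $W_j\not\subseteq U'$.

A \emph{core} of the attack is a triple $(I,J,U)$, where $I\supseteq I_0$ and $J$
are disjoint sets of queries, $W_i\subseteq U$ for all $i\notin I$, and $J$ is
$(d+k)$-spanning for $U$.
\end{definition}

Removing one element from a $t$-spanning set leaves a $(t-1)$-spanning set. To
find a core, we start from the pair $(I_0,K^n)$ and apply the following rule as
long as possible:
\[
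(I,U)\ \rightsquigarrow\ (I\cup I',U')\qquad
\text{if } U'\subsetneq U \text{ and }
I'=\{i\notin I\mid W_i\not\subseteq U'\}\text{ has fewer than $d+k$ elements.}
\]

\begin{example}
In the game of Example~\ref{ex:ps}, consider a run whose output is the sum of
$100$ signatures, with $m_1=0$ and $m_2=\dots=m_{100}=1$. Then $W_i$ is the line
spanned by $(1,x_1+m_ix_2)$. Here $d+k=2$, and
$(\emptyset,K^2)\rightsquigarrow(\{1\},W_2)$, after which the rule no longer
applies. The set $\{2,3\}$ is $2$-spanning for $W_2$. Lemma~\ref{lem:correct}
below shows that the winning condition cannot distinguish this output from the
sum of the first three signatures.
\end{example}

\subsection{Termination}

\begin{lemma}\label{lem:core}
There is a core $(I,J,U)$ with $|I|+|J|\le e+n(d+k)$.
\end{lemma}

\begin{proof}
Let $t=d+k$. The rule decreases $\dim U$, adds fewer than $t$ queries to $I$, and
preserves the property that $W_i\subseteq U$ for $i\notin I$. So it stops at a
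pair $(I,U)$ with $|I|\le e+t(n-\dim U)$. As the rule does not apply to this
pair, the set $A$ of queries outside $I$ is $t$-spanning for $U$.

We choose disjoint subsets $J_1,\dots,J_t$ of $A$ one after the other. Let $A_l$
be the set $A\setminus(J_1\cup\dots\cup J_{l-1})$, and let $J_l$ be a minimal
subset of $A_l$ such that $\sum_{j\in J_l}W_j=\sum_{j\in A_l}W_j$. Then
$|J_l|\le\dim U$. Hence $J=J_1\cup\dots\cup J_t$ has at most $t\dim U$ elements.

It remains to check that $J$ is $t$-spanning. Let $U'\subsetneq U$. If all
$i\in A$ with $W_i\not\subseteq U'$ belong to $J$, we are done, since there are
at least $t$ of them. Otherwise, some such $i$ belongs to every $A_l$. Then
$\sum_{j\in J_l}W_j\not\subseteq U'$ for every $l$, so each of the $t$ sets $J_l$
contains an index $j$ with $W_j\not\subseteq U'$.
\end{proof}

\subsection{Correctness}

Let $L$ be a field containing $K$. We write $U_L$ for the $L$-span of a subspace
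$U$. A \emph{polynomial on $U$ over $L$} is a polynomial with coefficients in $L$
in the coordinates relative to a fixed basis of $U$. It can be evaluated on
$U_{L'}$ for every extension $L'$ of $L$. The next lemma says that a sum of
enough independent contributions is generic in $U$.

\begin{lemma}\label{lem:generic}
Let $0\le t\le d$, let $J$ be $t$-spanning for $U$, and let $L\supseteq K$ be a
field over which the variables of the tuples $r_j$, $j\in J$, are algebraically
independent. Let $Q$ be a polynomial on $U$ over $L$, of degree at most $t$. If
$Q\big(\sum_{j\in J}\ts_j(r_j)\big)=0$, then $Q=0$.
\end{lemma}

\begin{proof}
We use induction on $t$, for all $L$ and $J$. The claim is clear if $Q$ is
constant, which covers the case $t=0$. Assume, for a contradiction, that $Q$ has
degree $\delta$ with $1\le\delta\le t$. Let $Q_\delta$ be its homogeneous part of
degree $\delta$, and let $D_w$ denote the derivative in the direction $w$. The
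set
\[ U'=\{w\in U\mid D_wQ_\delta=0\} \]
is a subspace of $U$. It is a proper one: otherwise all partial derivatives of
$Q_\delta$ vanish, so $\delta Q_\delta=0$ by Euler's identity, whereas
$\delta\neq0$ in an admissible field. As $t\geq1$, there is $j\in J$ with
$W_j\not\subseteq U'$.

Let $r'$ be a new copy of $r$, let $L'=L(r_j,r')$, and define a polynomial on $U$
over $L'$ by
\[ Q'(X)=Q\big(X+\ts_j(r_j)\big)-Q\big(X+\ts_j(r')\big). \]
Its degree is at most $\delta-1$, and its homogeneous part of degree $\delta-1$
is
\begin{equation}\label{eq:top}
\sum_{a=1}^h\big(\beta_a(r_j)-\beta_a(r')\big)\,D_{w_{j,a}}Q_\delta .
\end{equation}
The differences $\beta_a(r_j)-\beta_a(r')$, for $a\geq 1$, are linearly
independent over $L$. Indeed, a relation with coefficients $\alpha_a\in L$ says
that $\sum_a\alpha_a\beta_a(r_j)$ does not depend on $r_j$, so it belongs to $L$.
But $1,\beta_1,\dots,\beta_h$ are independent over $K$, hence over $L$, as one
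sees by clearing denominators. So all $\alpha_a$ are zero. Now the polynomials
$D_{w_{j,a}}Q_\delta$ have their coefficients in $L$, and one of them is non-zero
by the choice of $j$. Therefore \eqref{eq:top} is non-zero, and $Q'\neq0$.

On the other hand, the hypothesis on $Q$ remains true when $r_j$ is renamed
$r'$. Subtracting the two identities gives
$Q'\big(\sum_{i\in J\setminus\{j\}}\ts_i(r_i)\big)=0$. The set $J\setminus\{j\}$
is $(t-1)$-spanning, and its variables are algebraically independent over $L'$.
The induction hypothesis yields $Q'=0$, a contradiction.
\end{proof}

An \emph{instance} of an atom is obtained by giving the existential indices their
values in $I_0$, by giving the universal indices arbitrary values
$j_1,\dots,j_k$, and by substituting the scalars of the attack for $y$ and the
$m_i$. It is a polynomial $P(Z)$ of degree at most $d$. Its coefficients involve
only $x$ and the tuples $r_i$ with $i\in I_0\cup\{j_1,\dots,j_k\}$.

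\begin{lemma}\label{lem:correct}
Let $(I,J,U)$ be a core. Let $\lambda\in F^q$ satisfy $\lambda_i=1$ for all
$i\in I\cup J$, and $\sum_i\lambda_ic_i=\sum_ic_i$. Then, for every instance $P$
of an atom, $P(S^\lambda)=0$ if and only if $P(S)=0$.
\end{lemma}

\begin{proof}
Let $b=s_0+\sum_{i=1}^qc_i+\sum_{i\in I}\ts_i(r_i)$. This point does not depend
on $\lambda$, and
\[ S^\lambda=b+\sum_{i\notin I}\lambda_i\ts_i(r_i). \]
Let $J'=J\setminus\{j_1,\dots,j_k\}$, which is $d$-spanning for $U$, and let
$L=K(r_i: i\notin J')$. The coefficients of $P$ and the coordinates of $b$ belong
to $L$. Put
\[ b'=b+\sum_{i\notin I\cup J'}\lambda_i\ts_i(r_i). \]
Since $W_i\subseteq U$ for $i\notin I$, we have $b'\in b+U_L$. Consider the
polynomial $Q(X)=P(b'+X)$ on $U$ over $L$. We have
$P(S^\lambda)=Q\big(\sum_{j\in J'}\ts_j(r_j)\big)$. By Lemma~\ref{lem:generic},
this is zero if and only if $Q=0$. As $Q$ is a translate of $P(b+X)$ by a vector
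of $U_L$, we obtain:
\[ P(S^\lambda)=0\quad\Longleftrightarrow\quad
   P(b+X)\text{ is the zero polynomial on }U. \]
The right-hand side does not depend on $\lambda$. Finally, $\lambda=(1,\dots,1)$
satisfies the hypotheses of the lemma and gives $S^\lambda=S$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:small}}\label{sec:proof}

Take a core $(I,J,U)$ as in Lemma~\ref{lem:core}. By \eqref{eq:dim}, there is a
set $B$ of at most $nN$ queries outside $I\cup J$ whose vectors $c_i$ span, over
$F$, all the $c_i$ with $i\notin I\cup J$. Choose $\lambda_i\in F$, for $i\in B$,
such that
\[ \sum_{i\in B}\lambda_ic_i=\sum_{i\notin I\cup J}c_i. \]
Put $\lambda_i=1$ on $I\cup J$, and $\lambda_i=0$ outside $I\cup J\cup B$.

Consider the run that makes only the queries of $I\cup J\cup B$ and outputs
$(y,S^\lambda)$. It has at most $q_0$ queries, and they include $I_0$. By
Lemma~\ref{lem:correct}, every instance of an atom has the same truth value as in
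the original attack. So $\varphi$ holds, and $\psi$ holds for all values of the
universal indices, in particular for those that range over the remaining queries.
This run is thus an attack. \qed

\begin{remark}\label{rem:onesided}
Condition (S3) was used only to obtain \eqref{eq:split}. Suppose that the type is
III and that the oracle returns nothing in $\G_1$. Then \eqref{eq:split} also
holds for outputs in $\G_T$, once we add to the $\phi_b$ their products with the
initial exponents of sort $1$. Theorem~\ref{thm:small} extends to such games,
with this larger value of $N$.
\end{remark}

\subsection{A decision procedure}

\emph{Hilbert's Nullstellensatz} (HN) is the problem of deciding whether a system
of integer polynomial equations has a complex solution. It is NP-hard and in
PSPACE, and it is in AM under the generalized Riemann hypothesis
\citep{Koiran96}.

\begin{theorem}\label{thm:decide}
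Every scalar game satisfies exactly one of the following statements, and it is
decidable which one.
\begin{enumerate}
\item There is a constant $c$ such that $\Adv(p,\kappa)\le c\kappa^c/p$ for all
large primes $p$ and all $\kappa\geq1$. In particular, the game is secure.
\item For infinitely many primes $p$, an adversary with at most $q_0$ queries and
constant cost wins with probability $1-O(1/p)$.
\end{enumerate}
For Laurent games in which $d,e,k$ are bounded by a constant, insecurity is
polynomial-time equivalent to HN.
\end{theorem}

\begin{proof}
For $q\le q_0$, take as unknowns the scalars $m_1,\dots,m_q,y$ and the
coefficients of the linear combinations that form $S$. Substitute $S$ into an
atom, for some values of the indices, and clear denominators. By (S2), the
denominators do not contain the unknowns. The result is a polynomial in the
secrets whose coefficients are integer polynomials in the unknowns, and the atom
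holds exactly when all these coefficients vanish. We expand the quantifiers and
take the disjunction over $q\le q_0$. This gives a quantifier-free formula $\Phi$
with integer coefficients. By Theorem~\ref{thm:small}, for every admissible field
$F$, the formula $\Phi$ is satisfiable in $F$ if and only if the game has an
attack over $F$, with any number of queries.

We turn $\Phi$ into a system $\Sigma$ of equations that is equisatisfiable with
it in every field. For each equation $R=0$ of $\Phi$, we add two unknowns $u,v$
with $uR=0$ and $vR=1-u$, which force $u$ to be the truth value of $R=0$. We then
add one unknown and one equation for each connective, and require that the value
of the whole formula is $1$.

Suppose that $\Sigma$ has no complex solution. By the Nullstellensatz, a non-zero
integer is a combination of its polynomials, with integer polynomials as
coefficients. Then $\Sigma$ has no solution in $\F_p$ for large $p$, and
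Proposition~\ref{prop:sound} gives (1).

Otherwise, $\Sigma$ has a solution in algebraic numbers, hence in a ring
$\ZZ[\theta,1/D]$, where $\theta$ is an algebraic integer and $D$ is a positive
integer. The minimal polynomial of $\theta$, like every non-constant integer
polynomial, has a root modulo infinitely many primes. For each such prime $p$
that does not divide $D$, there is a ring homomorphism
$\ZZ[\theta,1/D]\to\F_p$. It gives a solution in $\F_p$, and
Proposition~\ref{prop:sound} gives (2).

For a Laurent game, no denominator needs to be cleared: each $S_l$ is a Laurent
polynomial in the secrets with polynomially many terms. If $d,e,k$ are bounded,
there are polynomially many instances of atoms, and each one expands into
polynomially many terms. So $\Sigma$ is computed in polynomial time. Conversely,
a system of equations in $y$ is the winning condition of a Laurent game with no
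answers and with $n=0$. By the above, this game is insecure exactly when the
system has a complex solution.
\end{proof}

\section{Undecidability beyond scalar games}\label{sec:undec}

\begin{theorem}\label{thm:undec}
For each of the conditions (S1), (S2), (S3), security is undecidable for the
games that satisfy the two other conditions. This holds in type~III, with $d=1$
and $e=k=0$.
\end{theorem}

It is undecidable whether a non-constant polynomial $H\in\ZZ[\nu_1,\dots,\nu_s]$
has a zero in $\ZZ^s$ \citep{Mat70}. We build three games from $H$. In each of
them, the adversary has to walk in the lattice $\ZZ^s$ from the origin to a zero
of $H$. We write $\eps_1,\dots,\eps_s$ for the unit vectors, and $\|\nu\|$ for
the $\ell_1$ norm.

\subsection{Properties that are common to the three reductions}

\begin{definition}
A game \emph{encodes} $H$ if
\begin{enumerate}
\item when $H$ has a zero in $\ZZ^s$, the game has attacks over all the fields
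$\F_p$, with a number of queries that does not depend on $p$;
\item when the game has an attack over $\F_p$ with $q$ queries, there is
$\nu\in\ZZ^s$ such that $\|\nu\|\le sq$ and $p$ divides $H(\nu)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:encode}
A game that encodes $H$ is secure if and only if $H$ has no zero in $\ZZ^s$.
\end{lemma}

\begin{proof}
If $H$ has a zero, the game is insecure by Proposition~\ref{prop:sound}.
Otherwise, an attack over $\F_p$ with $q$ queries gives
$p\le|H(\nu)|=O((1+sq)^{\deg H})$. Hence $q=\Omega(p^{1/\deg H})$ for large $p$,
and the game is secure by the same proposition.
\end{proof}

Theorem~\ref{thm:undec} thus follows from Lemmas~\ref{lem:denom},
\ref{lem:target} and~\ref{lem:inputs} below. The first two share some notation.
The oracle takes $m\in\F_p^s$ as input, the global secrets include
$x_0,\dots,x_s$, and
\[ \ell(m)=x_0+\sum_{a=1}^s m^{(a)}x_a. \]
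Given queries $m_1,\dots,m_q$, consider the undirected graph on $\F_p^s$ whose
edges are the pairs $\{m_i,m_i+\eps_a\}$. Let $\chi$ be the indicator function of
the connected component of $0$. The graph has at most $sq$ edges, so every point
of this component is the residue of some $\nu\in\ZZ^s$ with $\|\nu\|\le sq$. To
establish (2), it is therefore enough to find a query $i$ with $\chi(m_i)=1$ and
$H(m_i)=0$ in $\F_p$.

\subsection{Inputs in denominators}

The game $\mathcal{D}_H$ has the initial list $[1]_1,[1]_2$ and one local secret
$r$. The oracle returns
\[
\Big[\frac1{\ell(m)}-\frac1{\ell(m+\eps_a)}\Big]_1\quad(1\le a\le s),
\qquad
\Big[\frac1{\ell(m)}+H(m)\,r\Big]_1 .
\]
The adversary outputs $[Z]_1$ and wins if $x_0Z=1$. Conditions (S1) and (S3)
hold.

\begin{lemma}\label{lem:denom}
The game $\mathcal{D}_H$ encodes $H$.
\end{lemma}

\begin{proof}
Let $H(\nu)=0$, and query all the points of a lattice path from $0$ to $\nu$. The
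differences along the path add up to $1/\ell(0)-1/\ell(\nu)$. The last answer to
the query $\nu$ is $1/\ell(\nu)$. The sum of the two is $1/x_0$.

Conversely, an attack is an identity
\[
\frac1{\ell(0)}=\alpha
+\sum_{i,a}\alpha_{i,a}\Big(\frac1{\ell(m_i)}-\frac1{\ell(m_i+\eps_a)}\Big)
+\sum_i\alpha_i\Big(\frac1{\ell(m_i)}+H(m_i)r_i\Big).
\]
The coefficient of $r_i$ shows that $\alpha_iH(m_i)=0$. The forms $\ell(m)$ are
pairwise non-proportional, so the functions $1/\ell(m)$ have distinct poles, and
they are linearly independent together with $1$. Apply the linear form that sends
$1$ to $0$ and $1/\ell(m)$ to $\chi(m)$. It annihilates the differences, and
leaves $1=\sum_i\alpha_i\chi(m_i)$. So some $i$ has $\chi(m_i)=1$ and
$\alpha_i\neq0$, hence $H(m_i)=0$.
\end{proof}

\subsection{Outputs in the target group}

An element of $\G_T$ can combine the answers to two different queries. We use
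this to compare their inputs. The game $\mathcal{T}_H$ has three more global
secrets $\xi,\eta,\omega$, and the initial list $[1]_1,[1]_2,[\xi\eta]_T$. Its
local secrets are $r,\rho_1,\dots,\rho_s,\sigma,\tau$. Writing $u=\eta r\ell(m)$,
the oracle returns the following exponents, for $1\le a\le s$:
\[
\begin{array}{llll}
\text{in }\G_1: & A=\xi+r\ell(m), & A'=r;\\[2pt]
\text{in }\G_2: & B_a=\eta+\rho_a, & B'_a=\rho_a\,\ell(m+\eps_a);\\[2pt]
\text{in }\G_T: & C_a=u+\xi\rho_a, & D=\omega+u+\sigma(\ell(m)-x_0),
  & D'=u+\tau H(m).
\end{array}
\]
The adversary outputs $[Z]_T$ and wins if $Z=\omega$. Conditions (S1) and (S2)
hold. We add the number of the query as a first subscript to all these symbols.

\begin{lemma}\label{lem:target}
The game $\mathcal{T}_H$ encodes $H$.
\end{lemma}

\begin{proof}
Let $G_{i,j,a}=A_iB_{j,a}-A'_iB'_{j,a}$. If $m_i=m_j+\eps_a$, then
\begin{equation}\label{eq:edge}
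G_{i,j,a}=\xi\eta+u_i+\xi\rho_{j,a},\qquad\text{so}\qquad
G_{i,j,a}-\xi\eta-C_{j,a}=u_i-u_j .
\end{equation}
Let $H(\nu)=0$, and query the points of a lattice path with $m_1=0$ and
$m_q=\nu$. By \eqref{eq:edge}, each $[u_i-u_{i+1}]_T$ is deducible. Moreover
$D_1=\omega+u_1$ and $D'_q=u_q$. Hence $[\omega]_T$ is deducible.

Conversely, suppose that $\omega$ is a linear combination of $\xi\eta$, of the
answers in $\G_T$, and of products of an element of $\{1,A_i,A'_i\}$ by an
element of $\{1,B_{j,a},B'_{j,a}\}$, where $i,j,a$ are arbitrary. For given
$i,j,a$, possibly with $i=j$, the monomial $r_i\rho_{j,a}$ occurs in four of
these terms only, namely $A_iB_{j,a}$, $A'_iB'_{j,a}$, $A_iB'_{j,a}$ and
$A'_iB_{j,a}$. If $\alpha_1,\dots,\alpha_4$ are their coefficients in the
combination, then
\[ \alpha_1\ell(m_i)+\alpha_2\ell(m_j+\eps_a)
  +\alpha_3\ell(m_i)\ell(m_j+\eps_a)+\alpha_4=0. \]
Comparing degrees gives $\alpha_3=\alpha_4=0$. The coefficient of $x_0$ gives
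$\alpha_2=-\alpha_1$, and then $\alpha_1=0$ unless $m_i=m_j+\eps_a$. Similarly,
the variable $\sigma_i$ shows that $D_i$ can be used only if $m_i=0$, and
$\tau_i$ shows that $D'_i$ can be used only if $H(m_i)=0$. So $\omega$ is a
linear combination of
\begin{enumerate}
\item[(a)] $\xi\eta$, and products in which one factor is $1$;
\item[(b)] the $G_{i,j,a}$ with $m_i=m_j+\eps_a$, the $C_{j,a}$, and the $D_i$
with $m_i=0$;
\item[(c)] the $D'_i$ with $H(m_i)=0$.
\end{enumerate}
Define a linear form $\Lambda$ on polynomials by
\[ \Lambda(\omega)=1,\qquad \Lambda(\eta r_ix_0)=-\chi(m_i),\qquad
   \Lambda(\xi\rho_{j,a})=\chi(m_j), \]
and by $\Lambda=0$ on all other monomials. Then $\Lambda(u_i)=-\chi(m_i)$. The
form vanishes on (a). It vanishes on (b), since $\chi(m_j+\eps_a)=\chi(m_j)$ and
$\chi(0)=1$. As $\Lambda(\omega)=1$, it is non-zero on some element $D'_i=u_i$ of
(c). This query has $\chi(m_i)=1$ and $H(m_i)=0$.
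\end{proof}

\subsection{Group elements as inputs}\label{sec:inputs}

Let $v(\nu)=(\nu^\mu)_\mu$ be the vector of all monomials in $\nu$ of degree at
most $\deg H$. One of its coordinates is the constant $1$. There is an integer
vector $\mathbf{h}$ such that $\mathbf{h}\cdot v(\nu)=H(\nu)$. For each direction
$a\in\{\pm\eps_1,\dots,\pm\eps_s\}$, there is an integer matrix $A_a$ such that
$v(\nu+a)=A_av(\nu)$.

The game $\mathcal{I}_H$ has global secrets $x=(x_\mu)_\mu$, one for each
coordinate of $v$. For a vector $V$, we write $\widehat V=(V,\,x\cdot V)$. The
initial list consists of $[1]_1$, $[x\cdot v(0)]_1$, $[1]_2$ and all the
$[x_\mu]_2$. The input of the oracle is a tuple $M=(V,t)$ of elements of $\G_1$,
of the same length as $\widehat V$. For each direction $a$, the oracle draws a
scalar $\rho_a$ and a tuple $\sigma_a$ of that length. It returns, in $\G_1$, the
coordinates of
\[ \rho_a\,\widehat{A_aV}+(t-x\cdot V)\,\sigma_a . \]
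These answers are linear in $M$. The adversary outputs a tuple $(V,t)$ of
elements of $\G_1$, and wins if
\begin{equation}\label{eq:win}
t=x\cdot V\ \wedge\ \mathbf{h}\cdot V=0\ \wedge\ V\neq0 .
\end{equation}
Conditions (S2) and (S3) hold.

\begin{lemma}\label{lem:inputs}
The game $\mathcal{I}_H$ encodes $H$.
\end{lemma}

\begin{proof}
Let $H(\nu)=0$. The tuple $\widehat{v(0)}$ is deducible. Follow a lattice path
from $0$ to $\nu$, submitting at each step the previous answer for the direction
just taken. We end with $\pi\,\widehat{v(\nu)}$, where $\pi$ is a product of
local secrets. This tuple satisfies \eqref{eq:win}.

Conversely, consider an attack over $\F_p$ with $q$ queries. Call a query $(V,t)$
\emph{valid} if $t=x\cdot V$. We first change variables. If the $i$-th query is
invalid, let $\tau_{i,a}$ be its answer for the direction $a$. If it is valid,
let $\tau_{i,a}=\sigma_{i,a}$. In both cases, each coordinate of $\tau_{i,a}$ is
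an affine function of the corresponding coordinate of $\sigma_{i,a}$. Its slope
is non-zero, and its coefficients depend only on $x$, on $\rho_{i,a}$, and on the
secrets of earlier queries. By induction on $i$, the coordinates of $x$ and of
all the $\rho_{i,a}$ and $\tau_{i,a}$ are algebraically independent. From now on,
we use them as our indeterminates.

For a monomial $\pi=\prod\rho_{i,a}^{k_{i,a}}$, let
$\nu(\pi)=\sum k_{i,a}\,a\in\ZZ^s$. Let $\mathcal{V}_i$ be the $\F_p$-span of the
vectors $\pi\,v(\nu(\pi))$ with $\deg\pi\le i$. Note that
$\rho_{i+1,a}A_a\mathcal{V}_i\subseteq\mathcal{V}_{i+1}$. We prove two statements
by induction on $i$.
\begin{enumerate}
\item[$(\mathrm{A}_i)$] Every element of $\G_1$ deducible from $\Gamma_i$ is of
the form $f+x\cdot W$, with $f\in\F_p[\rho,\tau]$ and $W\in\mathcal{V}_i$.
\item[$(\mathrm{B}_i)$] If $(V,t)$ is deducible from $\Gamma_i$ and $t=x\cdot V$,
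then $V\in\mathcal{V}_i$.
\end{enumerate}
Statement $(\mathrm{A}_0)$ is clear, as the type is III.

Assume $(\mathrm{A}_i)$, and let $t=x\cdot V$ with $V_\mu=f_\mu+x\cdot W_\mu$ and
$t=f+x\cdot W$. The terms of degree $2$ in $x$ give
$\sum_\mu x_\mu\,(x\cdot W_\mu)=0$. Write
$W_\mu=\sum_\pi\alpha_{\mu,\pi}\,\pi\,v(\nu(\pi))$. The coefficient of $\pi$ in
the previous identity is
\[ \Big(\sum_\mu\alpha_{\mu,\pi}x_\mu\Big)\big(x\cdot v(\nu(\pi))\big)=0 . \]
The second factor is non-zero, since $v$ has a coordinate equal to $1$. So all
$\alpha_{\mu,\pi}$ vanish, and $V$ does not contain $x$. The terms of degree $1$
in $x$ now give $V=W$. This proves $(\mathrm{B}_i)$.

Consider the query $i+1$. If it is invalid, its answers are among the
indeterminates $\tau$. If it is valid, then $V\in\mathcal{V}_i$ by
$(\mathrm{B}_i)$, and its answers are the coordinates of the tuples
$\widehat{W}$ with $W=\rho_{i+1,a}A_aV\in\mathcal{V}_{i+1}$. In both cases
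$(\mathrm{A}_{i+1})$ follows.

By $(\mathrm{B}_q)$, the output of the attack has
$V=\sum_\pi\alpha_\pi\,\pi\,v(\nu(\pi))$ with $\deg\pi\le q$. Since $V\neq0$,
some $\alpha_\pi$ is non-zero. Since
$0=\mathbf{h}\cdot V=\sum_\pi\alpha_\pi H(\nu(\pi))\,\pi$, the prime $p$ divides
$H(\nu(\pi))$ for this $\pi$. Finally $\|\nu(\pi)\|\le q$.
\end{proof}

\section{Structure-preserving signatures}\label{sec:sps}

In a structure-preserving signature scheme, public keys, messages and signatures
are tuples of elements of the source groups, and verification is a conjunction of
pairing-product equations. We consider schemes with a \emph{generic signer}: the
public key is an initial list, and the signing algorithm is an oracle with input
$M$ and no scalar input, in the sense of Definition~\ref{def:game}. A forger
outputs a message and a signature. The formula $\varphi$ is the verification, and
$\psi$ says that this message differs from the message of the $j$-th query. Thus
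$e=0$, $k=1$ and $d\le2$.

\subsection{Random messages}

In a random message attack, the oracle has no input. It draws the exponents of
the message as additional local secrets, and returns the message together with
its signature. This is a scalar game. It remains one for strong unforgeability,
in which $\psi$ compares the signatures as well as the messages.
Theorems~\ref{thm:small} and~\ref{thm:decide} give the following.

\begin{corollary}\label{cor:rma}
For structure-preserving signature schemes with a generic signer, generic
unforgeability and strong unforgeability under random message attacks are
decidable. An insecure scheme is broken with at most $n(N+3)$ signatures, where
$n$ is the total number of group elements in a message and its signature.
\end{corollary}

\subsection{Chosen messages}

\begin{theorem}\label{thm:cma}
For structure-preserving signature schemes with a generic signer, generic
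unforgeability under chosen message attacks is undecidable. This holds in
type~III, with all messages in $\G_1$.
\end{theorem}

We combine $\mathcal{I}_H$ with the following scheme of \citet{AGHO11}, which
signs tuples $M$ of elements of $\G_1$ of any fixed length. Its secrets are $u,z$
and a tuple $w$, and its public key is $[u]_2,[z]_2,[w]_2$. The signature of $M$
is
\[ [r]_1,\qquad[z-ru-w\cdot M]_1,\qquad[1/r]_2 . \]
A triple $([R]_1,[S]_1,[R']_2)$ is accepted if $RR'=1$ and $S+Ru+w\cdot M=z$. We
call this the \emph{base scheme}. The next lemma is due to the same authors; we
give a short proof in our setting.

\begin{lemma}\label{lem:base}
The base scheme is unforgeable under chosen message attacks.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:sound}, it suffices to show that there is no attack. The
deducible elements of $\G_1$ are spanned by the polynomials $1$, $r_i$ and
$S_i=z-r_iu-w\cdot M_i$. Let $\bar f$ be the result of setting $w=0$ in $f$. The
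polynomials $1$, $r_i$ and $\bar S_i=z-r_iu$ are linearly independent. So the map
$f\mapsto\bar f$ is injective on the deducible elements of $\G_1$.

Let $(R,S,R')$ be accepted for $M$. Since $RR'=1$, the element $R$ is a unit of
the ring $F[u,z,w,r_i^{\pm1}]$, hence a single term in the $r_i$. The second
equation gives $\bar S=z-Ru$. It follows that $\bar S=\sum_i\alpha_i\bar S_i$,
with $\sum_i\alpha_i=1$ and $\sum_i\alpha_ir_i=R$. Therefore $R=r_i$ and
$\bar S=\bar S_i$ for some $i$. By injectivity $S=S_i$, and so
$w\cdot(M-M_i)=0$. The terms of degree $1$ in $w$ give $\bar M=\bar M_i$, and
hence $M=M_i$. The message is not new.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cma}]
Given $H$, we define a scheme whose messages have the same length as the inputs
of $\mathcal{I}_H$. Its public key consists of a key of the base scheme and of
the initial list of $\mathcal{I}_H$, with independent secrets. The signature of
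$M$ is a triple $(\mathit{sig},O,M^\circ)$. Here $\mathit{sig}$ is a base
signature of $M$, the tuple $O$ is the answer of the oracle of $\mathcal{I}_H$ to
$M$, and $M^\circ$ is the tuple whose exponents are all $0$.

The verifier accepts a triple $(\mathit{sig},O,M^\circ)$ for $M$, with
$M^\circ=(V,t)$, if
\[ t=x\cdot V,\qquad \mathbf{h}\cdot V=0,\qquad
   \mathit{sig}\text{ is a valid base signature of }M-M^\circ . \]
These are pairing-product equations, because the $[x_\mu]_2$ are public. Honest
signatures are accepted. We show that the scheme is unforgeable if and only if
$H$ has no zero in $\ZZ^s$.

Suppose that $H(\nu)=0$. Using the components $O$ of the signatures, the forger
follows the attack of Lemma~\ref{lem:inputs} and obtains
$M^\circ=\pi\,\widehat{v(\nu)}$. It then asks for a signature of the message $0$,
whose first component we call $\mathit{sig}$. The triple
$(\mathit{sig},0,M^\circ)$ is accepted for the message $M^\circ$. This message is
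new: it is non-zero, and its degree in the secrets $\rho$ is larger than that of
the messages submitted along the path. By Proposition~\ref{prop:sound}, the
scheme is insecure.

Suppose now that $H$ has no zero, and consider a forger of cost $\kappa$. We
distinguish two ways in which it can win.

If it wins with $V\neq0$, then $M^\circ$ satisfies \eqref{eq:win}. An adversary
for $\mathcal{I}_H$ can simulate the signer, by drawing the secrets of the base
scheme itself and computing base signatures as linear combinations. It has cost
$O(\kappa)$, and it wins whenever the forger wins with $V\neq0$. By
Lemmas~\ref{lem:encode} and~\ref{lem:inputs}, this has negligible probability
when $\kappa$ is polynomial in $\log p$.

If it wins with $V=0$, then $t=0$, and $\mathit{sig}$ is a base signature of a
new message. An adversary for the base scheme can simulate the signer, by drawing
$x$ and the secrets $\rho,\sigma$ itself and computing $O$ by linear
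combinations. By Lemma~\ref{lem:base}, this case has negligible probability as
well.
\end{proof}

\section{Conclusions}\label{sec:concl}

For scalar games, a bounded analysis that is carried up to $e+n(d+k+N)$ queries
proves generic security for any number of queries. Existing bounded methods are
thus complete in principle for this class, although we have not measured how they
perform at this bound. As soon as one of the three conditions that define the
class is removed, no algorithm can decide security. In particular, every sound,
terminating tool for structure-preserving signatures must fail to prove some
secure scheme.

The undecidability results concern whole classes of games, and they leave room
for decidable subclasses, such as the one of Remark~\ref{rem:onesided}. A natural
candidate consists of the games with a single denominator, linear in the secrets,
and with a linear winning condition, as in the signatures of \citet{BB04}. Our
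syntax does not cover oracles that reveal random scalars, nor one-more
assumptions, in which the number of outputs grows with the number of queries. We
do not know for which of these games the number of queries can be bounded.

\end{document}
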